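# Gaussian matrices as sums of permutations: a short proof of Neagu's asymptotic freeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neagu proved that independent uniform permutation matrices are almost surely asymptotically $*$-free from complex Gaussian and Wishart matrices. We deduce the whole theorem from an elementary count of the fixed points of words in random permutations, which we also prove. A Gaussian matrix is a central limit of sums of permutation matrices with random phases, and the fixed-point bound survives this limit. The Wishart case follows by Lagrange interpolation in the aspect ratio. Means and fluctuations are controlled by a single estimate, and no result about random matrices is assumed.

## 1. Introduction

### The theorem

Fix $s\ge1$. We consider three $s$-tuples of random $N\times N$ matrices.

- $U=(U_1,\dots,U_s)$ consists of uniform permutation matrices.
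- $G=(G_1,\dots,G_s)$ consists of *Ginibre matrices*: the entries of $\sqrt N\,G_r$ are independent standard complex Gaussians.
- $W=(W_1,\dots,W_s)$ consists of *Wishart matrices* $W_r=X_r^*X_r/N$, where $X_r$ is an $M\times N$ matrix of independent standard complex Gaussians.

The $2s$ matrices in $(U,G)$ are independent, as are those in $(U,W)$. All sizes are realized on one probability space, and the dependence between different sizes is arbitrary. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$.

The limits live in a tracial $*$-probability space with trace $\varphi$. Let $u$, $g$ and $y$ be $s$-tuples of Haar unitaries, standard circular elements, and free Poisson elements of parameter $c>0$, respectively. The $2s$ elements in $(u,g)$ are $*$-free, as are those in $(u,y)$. A *monomial* $P$ is a word in $2s$ variables and their adjoints. We put $\varphi_c(P)=\varphi(P(u,y))$ to display the dependence on $c$.

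**Theorem.** *For every monomial $P$ and every $c>0$,*

$$
\operatorname{tr}P(U,G)\to\varphi(P(u,g))\qquad(N\to\infty),
$$

$$
\operatorname{tr}P(U,W)\to\varphi_c(P)\qquad(N\to\infty,\ M/N\to c),
$$

*both in expectation and almost surely. Moreover, if $P$ has length $\ell\ge1$ and $p\ge2$ is an even integer, then for all $M,N\ge1$,*

$$
\big\|\operatorname{Tr}P(U,G)-N\varphi(P(u,g))\big\|_p\le(p\ell)^{2\ell},\tag{A}
$$

$$
\big\|\operatorname{Tr}P(U,W)-N\varphi_{M/N}(P)\big\|_p\le C_{p,\ell}\,(1+M/N)^{\ell},\tag{B}
$$

*where $C_{p,\ell}$ depends only on $p$ and $\ell$.*

The convergence statements are Neagu's main results [9, Theorems 3.1 and 4.3]. The case $p=2$ of (A) and (B) also recovers the $O(N^{-2})$ variance bound proved there.

### Previous proofs

The earlier proofs that I know have two separate halves.

The *permutation half* says that a nontrivial word in independent uniform permutations has few fixed points. It is due to Nica [10, 11], with a simpler proof by Linial and Puder [7].

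For the *Gaussian half*, Neagu expands means and second moments by Wick's formula, for $G$ and again for $W$. The means are then controlled by the genus inequality for permutations, and the variances by its annular analogue.

The shortest route available today is to condition on $U$ and quote the almost sure asymptotic freeness of Gaussian and Wishart matrices from deterministic matrices. That theory is due to Voiculescu [14, 15], with almost sure and Wishart versions developed in [3, 6, 13]. This route moves the Gaussian half into a citation. The textbook proofs of the cited results use either the genus expansion [8, 12], or Schwinger–Dyson equations together with concentration and a priori moment bounds [1, §5.4]. Wishart matrices require their own expansion, or an embedding into larger square matrices as in [2].

### What is new

The contribution is the proof, which shows that **the Gaussian half follows from the permutation half**. It has three steps.

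1. The number of fixed points of a nontrivial word has bounded moments (Section 3).
2. Hence (A) holds for normalized sums of $K$ phased permutation matrices, uniformly in $K$. We let $K\to\infty$ with $N$ fixed (Section 4).
3. If $M/N$ is an integer, (B) follows directly from (A). The $p$-th moment of the error is a polynomial in $M$, so (B) holds for all $M$ (Section 5).

No Gaussian matrix moment is computed beyond the covariance of two entries. The proof uses no Wick formula, genus inequality, Kreweras complement, integration by parts, concentration inequality or Gaussian operator norm bound. It has no separate variance computation.

Step 1 is a stripped-down form of the count in [7, 11]. Chen, Bouland, Brandão, Docter, Hayden and Xu [4] used the approximation of Ginibre matrices by sums of phased permutations to construct unitary designs. The cancellation in Step 2 is the one familiar from the moment proof of the central limit theorem. Step 3 is an elementary relative of the polynomial method of [4, 5], where the variable is $1/N$. To my knowledge, the reductions in Steps 2 and 3 are new as a proof of asymptotic freeness.

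## 2. Preliminaries

**Patterns.** Put $[N]=\{1,\dots,N\}$ and $(N)_b=N(N-1)\cdots(N-b+1)$. The *pattern* of a tuple records which of its entries are equal. Tuples of length $m\ge 1$ have at most $m^m$ patterns. A pattern with $b$ distinct values is shared by exactly $(N)_b$ tuples in $[N]^m$.

**The limit objects.** We use the same definitions as [9]. The free cumulants $\kappa_m$ are the multilinear functionals determined by

$$
\varphi(a_1\cdots a_m)=\sum_{\pi\in NC(m)}\ \prod_{B\in\pi}\kappa_{|B|}\big((a_i)_{i\in B}\big),\tag{1}
$$

where $NC(m)$ is the set of non-crossing partitions of $[m]$. Mixed cumulants of $*$-free elements vanish [12, Lecture 11].

A Haar unitary is a unitary all of whose nonzero powers have trace $0$. An element $a$ is standard circular if the only nonzero cumulants in $a,a^*$ are $\kappa_2(a,a^*)=\kappa_2(a^*,a)=1$. A self-adjoint element is free Poisson of parameter $c$ if all its cumulants equal $c$.

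We need three standard consequences, none of which involves matrices.

**(F1)** $\varphi_c(P)$ is a polynomial in $c$ of degree at most the length of $P$. This is immediate from (1).

**(F2)** If $a_1,\dots,a_j$ are $*$-free standard circular elements, then $\sum_i a_i^*a_i$ is free Poisson of parameter $j$.

Indeed, every non-crossing pairing of $[2m]$ joins odd positions to even ones. So $\varphi((a_i^*a_i)^m)$ counts all such pairings, and equals the Catalan number $|NC(m)|$. By (1), all cumulants of $a_i^*a_i$ equal $1$, and cumulants of free summands add.

**(F3)** (Free central limit theorem.) Let $\Gamma$ be the free group on generators $u_r,v_{r,k}$, where $r\in[s]$ and $k\ge1$. On $\mathbb C[\Gamma]$, let $\varphi$ be the coefficient of the identity $e$. The generators are then $*$-free Haar unitaries. Put $z_r^{(K)}=K^{-1/2}\sum_{k=1}^K v_{r,k}$. Then

$$
\varphi(P(u,z^{(K)}))\to\varphi(P(u,g))\qquad(K\to\infty).
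$$

Indeed, the elements $u_r,z_r^{(K)}$ are $*$-free. A cumulant of order $m$ in $z_r^{(K)}$ and its adjoint is $K^{1-m/2}$ times the corresponding cumulant of a Haar unitary. It is therefore $0$ for $m=1$, has the circular value for $m=2$, and tends to $0$ for $m\ge3$. Now apply (1).

## 3. Fixed points

**Lemma.** *Let $w\ne e$ be an element of length at most $\ell$ in a free group. Evaluate $w$ at independent uniform permutations $\sigma_1,\sigma_2,\dots$ of $[N]$, and let $F_w$ be the number of fixed points of the result. Then, for all integers $p,N\ge1$,*

$$
\mathbb E F_w^{\,p}\le(p\ell)^{p\ell}.
$$

*Proof.* Conjugating $w$ does not change $F_w$, and the bound increases with $\ell$. So we may assume that $w=a_\ell\cdots a_1$ is cyclically reduced: each letter $a_t$ is a generator or its inverse, and $a_{t+1}\ne a_t^{-1}$ for all $t\in\mathbb Z/\ell\mathbb Z$.

Following $p$ fixed points through the word shows that $F_w^{\,p}$ counts the arrays $x=(x_{j,t})$ with entries in $[N]$ such that

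$$
a_t(\sigma)\,x_{j,t-1}=x_{j,t}\qquad(j\in[p],\ t\in\mathbb Z/\ell\mathbb Z).\tag{2}
$$

We claim that a given array with $b$ distinct entries satisfies (2) with probability at most $1/(N)_b$. Each of the at most $(p\ell)^{p\ell}$ patterns then contributes at most $1$ to $\mathbb EF_w^{\,p}$, which proves the lemma.

To prove the claim, we may assume that (2) holds for some choice of permutations. Rewrite each equation in the form $\sigma_r(\alpha)=\beta$ and discard repetitions. Draw each remaining equation as an edge from $\alpha$ to $\beta$ labelled $r$. This gives a graph on the $b$ distinct entries.

At the vertex $x_{j,t}$, the equations prescribe the image under both $a_{t+1}$ and $a_t^{-1}$. These are different letters, so they give different edge-ends. Thus every vertex has degree at least $2$, with loops counted twice, and there are at least $b$ edges.

Choose $b$ edges and reveal their values $\sigma_r(\alpha)$ one at a time. The pairs $(r,\alpha)$ are distinct because the equations are consistent. Given the first $i$ values, the next is uniform on a set of at least $N-i$ points. Hence all $b$ equations hold with probability at most $1/(N)_b$. ∎

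## 4. Gaussian matrices: proof of (A)

Throughout this section $N$ is fixed.

**Replacing Gaussians by permutations.** Take a uniform permutation matrix and multiply its entries by independent uniform elements of $\{1,\mathrm i,-1,-\mathrm i\}$. The resulting matrix $V$ is unitary, and

$$
\mathbb EV_{ab}=0,\qquad \mathbb E\,V_{ab}V_{a'b'}=0,\qquad \mathbb E\,V_{ab}\overline{V_{a'b'}}=\frac{\delta_{aa'}\delta_{bb'}}N .
$$

These are the mean and covariance of a Ginibre matrix. Let $V_{r,k}$ be independent copies of $V$, independent of $U$. Put

$$
Z_r^{(K)}=\frac1{\sqrt K}\sum_{k=1}^KV_{r,k},\qquad
\Delta_K=\operatorname{Tr}P(U,Z^{(K)})-N\varphi(P(u,z^{(K)})).
$$

By the classical multivariate central limit theorem, $(U,Z^{(K)})$ converges in law to $(U,G)$ as $K\to\infty$. Together with (F3), this shows that $\Delta_K$ converges in law to

$$
\Delta=\operatorname{Tr}P(U,G)-N\varphi(P(u,g)).
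$$

Fatou's lemma for convergence in law gives $\mathbb E|\Delta|^p\le\liminf_K\mathbb E|\Delta_K|^p$. It therefore suffices to prove

$$
\mathbb E|\Delta_K|^p\le(p\ell)^{2p\ell}\qquad\text{for every }K.\tag{3}
$$

**Trivial words cancel exactly.** Suppose that $n$ of the $\ell$ letters of $P$ are Gaussian variables or their adjoints. For $\mathbf k=(k_1,\dots,k_n)\in[K]^n$, define $w_{\mathbf k}\in\Gamma$ by replacing the $i$-th such letter of $P(u,g)$ by $v_{r,k_i}$ if it is $g_r$, and by $v_{r,k_i}^{-1}$ if it is $g_r^*$. Multiplying out gives

$$
P(u,z^{(K)})=K^{-n/2}\sum_{\mathbf k}w_{\mathbf k},\qquad
P(U,Z^{(K)})=K^{-n/2}\sum_{\mathbf k}w_{\mathbf k}(U,V).
$$

Put $T_{\mathbf k}=\operatorname{Tr}w_{\mathbf k}(U,V)$. If $w_{\mathbf k}=e$, then $T_{\mathbf k}=N=N\varphi(w_{\mathbf k})$. Otherwise $\varphi(w_{\mathbf k})=0$. Hence

$$
\Delta_K=K^{-n/2}\sum_{\mathbf k:\,w_{\mathbf k}\ne e}T_{\mathbf k}.
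$$

Since $p$ is even, it follows that

$$
\mathbb E|\Delta_K|^p=K^{-pn/2}\sum_{\substack{\mathbf k_1,\dots,\mathbf k_p\\ \text{all }w_{\mathbf k_j}\ne e}}
\mathbb E\big[T_{\mathbf k_1}\overline{T_{\mathbf k_2}}\cdots T_{\mathbf k_{p-1}}\overline{T_{\mathbf k_p}}\big].\tag{4}
$$

**Each term is bounded.** The matrix $w(U,V)$ is obtained by evaluating $w$ at the underlying permutation matrices and multiplying the entries by numbers of modulus $1$. So $|T_{\mathbf k}|\le F_{w_{\mathbf k}}$. By Hölder's inequality and the Lemma, each expectation in the sum in (4) has modulus at most $(p\ell)^{p\ell}$.

**Few terms are nonzero.** Suppose that a value $k$ occurs exactly once among the $pn$ entries of $(\mathbf k_1,\dots,\mathbf k_p)$. Replacing $V_{1,k},\dots,V_{s,k}$ by their negatives preserves the joint law and changes the sign of the product. Its expectation is therefore $0$.

In every remaining tuple each value that occurs does so at least twice, so there are at most $pn/2$ distinct values. Sorting by pattern shows that there are at most $(p\ell)^{p\ell}K^{pn/2}$ such tuples.

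The powers of $K$ in (4) thus cancel, which gives (3) and hence (A). ∎

## 5. Wishart matrices: proof of (B)

Again fix $N$, and put

$$
D_M=\operatorname{Tr}P(U,W)-N\varphi_{M/N}(P).
$$

Only the law of $(U,W)$ matters here, so we take $X_1,\dots,X_s$ and $U$ independent.

**Integer ratios.** Let $M=jN$ with $j$ a positive integer. Cutting $X_r/\sqrt N$ into $j$ square blocks gives

$$
W_r=\sum_{i=1}^jG_{r,i}^*G_{r,i},
$$

where the $G_{r,i}$ are independent Ginibre matrices. By (F2), we may compute $\varphi_j(P)$ by taking $y_r=\sum_{i=1}^jg_{r,i}^*g_{r,i}$, where the $g_{r,i}$ are standard circular and the family of all $u_r,g_{r,i}$ is $*$-free.

These substitutions expand $P$ into at most $j^\ell$ monomials of length at most $2\ell$. Apply (A), with $js$ in place of $s$, to each of them. This gives

$$
\|D_{jN}\|_p\le j^\ell(2p\ell)^{4\ell}.\tag{5}
$$

**The error moment is a polynomial in $M$.** Let $\xi_{r,a}$ be the $a$-th row of $X_r$. Then

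$$
W_r=\frac1N\sum_{a=1}^M\xi_{r,a}^*\xi_{r,a}.\tag{6}
$$

The rows are independent and identically distributed, they are independent of $U$, and their law does not depend on $M$.

Consider a product of $q$ factors, each equal to $\operatorname{Tr}P(U,W)$ or its complex conjugate. By (6), its expectation is a sum over tuples of row indices in $[M]^m$, for some $m\le q\ell$. The summand depends only on the pattern of the tuple, and not on $M$. A pattern with $b\le m$ distinct values occurs $(M)_b$ times. The expectation is therefore a polynomial in $M$ of degree at most $q\ell$.

Now multiply out $|D_M|^p=D_M^{p/2}\,\overline{D_M}^{\,p/2}$. A term with $q$ trace factors has $p-q$ deterministic factors, each a polynomial in $M$ of degree at most $\ell$ by (F1). Hence

$$
\mathbb E|D_M|^p=f_N(M/N)\qquad\text{for all }M\ge1,
$$

where $f_N$ is a polynomial of degree at most $d=p\ell$.

**Interpolation.** Lagrange's formula reads

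$$
f_N(t)=\sum_{j=1}^{d+1}f_N(j)\prod_{\substack{1\le i\le d+1\\ i\ne j}}\frac{t-i}{j-i}.
$$

By (5), the values $f_N(1),\dots,f_N(d+1)$ are bounded in terms of $p$ and $\ell$ alone. Thus $|f_N(t)|\le C_{p,\ell}^{\,p}(1+t)^{p\ell}$ for all $t\ge0$, with a constant independent of $N$. Taking $t=M/N$ proves (B). ∎

## 6. Convergence

By (F1), $\varphi_{M/N}(P)\to\varphi_c(P)$ when $M/N\to c$. Dividing (A) and (B) by $N$ therefore gives convergence in $L^2$, and hence in expectation.

For almost sure convergence, fix an integer $L\ge1$. By (A) with $p=2$ and (B) with $p=4$,

$$
\mathbb E\sum_{N\ge1}\big|\operatorname{tr}P(U,G)-\varphi(P(u,g))\big|^2\le C\sum_{N\ge1}N^{-2}<\infty,
$$

$$
\mathbb E\sum_{N\ge1}\ \sum_{M=1}^{LN}\big|\operatorname{tr}P(U,W)-\varphi_{M/N}(P)\big|^4\le C\sum_{N\ge1}N^{-3}<\infty,
$$

where $C$ depends only on $\ell$ and $L$. There are countably many pairs $(P,L)$. So, almost surely, all these series converge and their terms tend to $0$. Any sequence with $M/N\to c$ satisfies $M\le LN$ for some $L$. This completes the proof of the Theorem. ∎

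**Remark 1.** The exceptional null set is the same for all $c$ and all sequences of sizes. In [9] it is allowed to depend on the sequence.

**Remark 2.** The Theorem also holds for real Gaussian and real Wishart matrices. In Section 4, use signs $\pm1$ in place of fourth roots of unity. Then $V$ has the mean and covariance of a real Ginibre matrix, and the rest of the proof is unchanged.
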